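\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newtheorem*{pro}{Proposition}
\newtheorem*{CT}{Completeness Theorem}
\newtheorem*{LCT}{Local Completeness Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\partial}}
\newcommand{\I}{{\mathrm i}}
\renewcommand{\t}{{\operatorname{t}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}

\begin{document}

\title{A M\"untz-Sz\'asz Theorem for the\\ Vectorial Ribaucour Transformation\\ of the Darboux-Egoroff Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the reduced vectorial Ribaucour transformations with prescribed eigenvalues $\ell_1,\ell_2,\dots$, $\re\ell_k>0$, generate all Egoroff nets. In any dimension $N\geq2$, the transforms of an arbitrary background are dense among the smooth real Egoroff nets if $\sum_k\re\ell_k/(1+|\ell_k|^2)$ diverges, and are nowhere dense if it converges. When the eigenvalues lie in a sector, the same series decides density on each fixed cube. As an example, the multi-soliton nets obtained from the Cartesian background with eigenvalues $1,2,3,\dots$ approximate every Egoroff net, while those with eigenvalues $1,4,9,\dots$ do not.
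\end{abstract}

\section{Introduction}

Egoroff nets are the orthogonal coordinate systems whose rotation coefficients are symmetric. Their theory goes back to Darboux and Egoroff \cite{Darboux}, and Bianchi adapted the Ribaucour transformation to them; see \cite{Tsarev}. In soliton theory their equations are the real reduction of the $N$-wave system, and they also underlie semisimple topological field theories \cite{Dubrovin}.

Liu and Ma\~nas \cite{LM} found the reduction of the vectorial Ribaucour transformation that preserves the Darboux-Egoroff equations. It depends on a constant linear operator $L$, and applied to the Cartesian net it gives multi-soliton nets. Terng and Wang \cite{TW} identified these transformations with the dressing action of a rational loop group and found generators of the group. Guimar\~aes and Tojeiro \cite{GT} developed the vectorial theory for submanifolds of constant curvature. These works construct and decompose the transformations. Our question is which nets they reach.

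Ganzha \cite{Ganzha} raised this completeness problem for general orthogonal nets. She proved that for $N=3$ every finite jet at a point is reached by Ribaucour transformations. There each transformation carries arbitrary functions, whereas in the Egoroff reduction it carries finitely many constants. For other systems in $1+1$ dimensions, jet density of finite-gap solutions has been studied recently \cite{QS}. Limits of solitons with summable eigenvalues have been studied for the KdV equation \cite{GKZ,HMM}. For the $N$-wave operator there is an inverse spectral theory, together with explicit solutions \cite{BC,Sakh}. We know of no earlier density theorem for the transformations of \cite{LM}.

We prove one, in the topology of $C^\infty$ convergence on compact sets, and we find the exact condition on the eigenvalues of $L$ under which it holds:
\begin{equation}\label{szasz}
\sum_k\frac{\re\ell_k}{1+|\ell_k|^2}=\infty .
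\end{equation}
This is Sz\'asz's condition \cite{Szasz} for completeness of the exponentials $e^{-\ell_ks}$ in $L^2(0,\infty)$. It is not the condition that linearization at the Cartesian net would suggest. For instance, the exponentials with $\ell_k=k^{-2}$ are complete on every bounded interval, but the corresponding solitons are not dense on any cube.

Several of our tools are known. The Darboux matrix of \S2 is the real form of A.~Sakhnovich's generalized B\"acklund-Darboux transformation, and triangular spectral data appear in his work on the Weyl function \cite{Sakh}. The factorization of \S3 is the Zakharov-Shabat dressing method \cite{ZS}. The Cauchy problem for generic decaying data is treated in \cite{Terng,TW}. We prove the versions that we need, and otherwise use only standard facts on Hardy spaces and the Phragm\'en-Lindel\"of principle.

The paper is arranged as follows. In \S2 we recall the transformation and show that it is closed under composition. In \S3 we parametrize all solutions on a compact set by data on which suitable transformations act by multiplication. In \S4 we prove the completeness theorems and apply them to the Cartesian background.

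\section{The vectorial Ribaucour transformation with prescribed spectrum}

Let $N\geq2$ and $\D_i=\D/\D u_i$. The Darboux-Egoroff equations for a real symmetric matrix $\beta$ with zero diagonal, and the equations for the Lam\'e coefficients $H=(H_1,\dots,H_N)^\t$, are
\begin{equation}\label{egor}
\D_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad \sum_{l=1}^N\D_l\beta_{ij}=0,\qquad \D_iH_j=\beta_{ij}H_i,
\end{equation}
with $i,j,k$ different. A smooth real solution $(\beta,H)$ on $\R^N$ will be called a \emph{pair}. The pairs form a space $\cE$, with the topology of $C^\infty$ convergence on the cubes $Q_R=[-R,R]^N$. We allow the $H_i$ to vanish. Where none does, $\sum H_i^2du_i^2$ is a flat Egoroff metric.

Let $P_i$ be the projection onto the $i$-th axis and put $q_i=[\beta,P_i]$, a skew-symmetric matrix. The equations for $\beta$ are the compatibility conditions of
\begin{equation}\label{lax}
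\D_i\Psi=(\lambda P_i+q_i)\Psi .
\end{equation}
We write $E(u,\lambda)$ for the matrix solution with $E(0,\lambda)=1$. The net $x$ is recovered from $\D_ix=H_iX_i$, where the $X_i^\t$ are the rows of an orthogonal solution of \eqref{lax} at $\lambda=0$. Up to a Euclidean motion it is determined by the pair, and it depends continuously on it.

The transformation data of \cite{LM} consist of a real $M\times M$ matrix $L$, an $N\times M$ matrix $\Xi$ with rows $\xi_i^\t$, and a vector potential $\omega$, all real, such that
\begin{equation}\label{data}
\D_i\Xi=P_i\Xi L+q_i\Xi,\qquad \D_i\omega=\Xi^\t P_iH .
\end{equation}
The values $\Xi(0)$ and $\omega(0)$ are free. The matrix potential satisfies $\D_i\Omega=\xi_i\xi_i^\t L$, $L^\t\Omega=\Omega^\t L$ and $\Omega+\Omega^\t=\Xi^\t\Xi$.

We take the spectrum of $L$ in $\C_+=\{\re\lambda>0\}$. The last two constraints then say that $\Omega=KL$, where $K$ is symmetric and
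\begin{equation}\label{lyap}
L^\t K+KL=\Xi^\t\Xi .
\end{equation}
When $K$ is invertible we put $\hat\Xi=\Xi K^{-1}$ and $S=\hat\Xi\Xi^\t$. The transformed pair of \cite{LM} is
\begin{equation}\label{rib}
\hat\beta_{ij}=\beta_{ij}-S_{ij}\quad(i\neq j),\qquad \hat H=H-\hat\Xi\omega .
\end{equation}
Finally, $b_L(\lambda)=\det(\lambda-L)/\det(\lambda+L)$ is the Blaschke product whose zeros are the eigenvalues of $L$, and $\|\cdot\|$ is the operator norm.

\begin{lem}\label{darboux}
\begin{enumerate}
\item Equation \eqref{lyap} has a unique solution, and $\D_iK=\xi_i\xi_i^\t$. If $\Xi(0)$ annihilates no (complex) eigenvector of $L$, then $K$ is positive definite on $\R^N$, and we call the data admissible. Otherwise $K$ is singular everywhere.
\item For admissible data, the Darboux matrix
\[
g(u,\lambda)=1-\hat\Xi(\lambda+L^\t)^{-1}\Xi^\t
\]
is unitary on $\I\R$ and contractive in $\C_+$. It has $\det g=b_L$, and $g\,\Xi(\lambda-L)^{-1}$ is holomorphic in $\C_+$.
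\item If $\Psi$ solves \eqref{lax} for $\beta$, then $g\Psi$ solves it for $\hat\beta$. For $\lambda\in\C_+$ outside the spectrum of $L$,
\begin{equation}\label{distortion}
|b_L(\lambda)|\leq\frac{\|\hat E(u,\lambda)\|}{\|E(u,\lambda)\|}\leq\frac1{|b_L(\lambda)|},\qquad u\in\R^N .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For 1, the solution is $K=\int_0^\infty e^{-sL^\t}\Xi^\t\Xi e^{-sL}ds$. Its kernel is the largest $L$-invariant subspace of $\ker\Xi$. If $Ly=\ell y$, then $\Xi y$ solves \eqref{lax} at $\lambda=\ell$, so it vanishes nowhere or everywhere. Differentiating \eqref{lyap} shows that $\D_iK$ and $\Xi^\t P_i\Xi$ solve the same Lyapunov equation, so they are equal.

For 2, put $J=(\lambda+L^\t)^{-1}$. Substituting \eqref{lyap} gives
\begin{gather*}
g^*g=1-2\re\lambda\;\Xi J^*K^{-1}J\Xi^\t,\qquad g\,\Xi=\hat\Xi JK(\lambda-L),\\
\det g=\det(1-J\Xi^\t\Xi K^{-1})=\det\big(J(\lambda-KLK^{-1})\big)=b_L .
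\end{gather*}

For 3, note that $\hat q_i=q_i-[S,P_i]$. From \eqref{data} and \eqref{lyap},
\begin{equation}\label{hatxi}
\D_i\hat\Xi=-P_i\hat\Xi L^\t+\hat q_i\hat\Xi .
\end{equation}
With $L^\t J=1-\lambda J$ this yields $\D_ig=(\lambda P_i+\hat q_i)g-g(\lambda P_i+q_i)$. Hence $\hat E=g(u,\lambda)E\,g(0,\lambda)^{-1}$. The singular values of $g$ are at most $1$ and their product is $|b_L|$. Thus $\|g^{-1}\|\leq|b_L|^{-1}$, and \eqref{distortion} follows.
\end{proof}

Fix a sequence $\Lambda=(\ell_k)$ in $\C_+$. Repetitions are allowed, and we assume that $\Lambda$ is invariant under complex conjugation, multiplicities included. We denote by $\cR_\Lambda(\beta,H)\subset\cE$ the set of all transforms \eqref{rib} with admissible data such that the eigenvalues of $L$, counted with algebraic multiplicity, form a finite subfamily of $\Lambda$.

\subsection{Composition of transformations}

The permutability theorem of \cite{LM} concerns block diagonal $L$. As our eigenvalues may repeat, we need a block triangular version.

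\begin{pro}
The composition of two transformations with admissible data $(L_1,\Xi_1,\omega_1)$ and $(L_2,\Xi_2,\omega_2)$ is a transformation with admissible data whose operator is block triangular, with diagonal blocks $L_1$ and $L_2$.
\end{pro}

\begin{proof}
The second data belong to the transformed pair $(\hat\beta,\hat H)$. The rows of $\hat\Xi_1$ and of $\Xi_2$ both satisfy $\D_j\xi_i=\hat\beta_{ij}\xi_j$ for $i\neq j$. So there is a matrix $Y$ with $\D_iY=\hat\Xi_1^\t P_i\Xi_2$. Put
\begin{gather*}
\Theta=\begin{pmatrix}1&Y\\0&1\end{pmatrix},\qquad
L=\Theta^{-1}\begin{pmatrix}L_1&\hat\Xi_1^\t\Xi_2\\0&L_2\end{pmatrix}\Theta,\\
\Xi=(\Xi_1,\Xi_2)\Theta,\qquad K=\Theta^\t\diag(K_1,K_2)\Theta,\qquad \omega=\Theta^\t\begin{pmatrix}\omega_1\\ \omega_2\end{pmatrix}.
\end{gather*}
The corner of $L$ is $\hat\Xi_1^\t\Xi_2+L_1Y-YL_2$, which is constant by \eqref{hatxi}. Equations \eqref{data} follow from $\hat q_i+S_1P_i=q_i+P_iS_1$ and $\hat H=H-\hat\Xi_1\omega_1$. Equation \eqref{lyap} holds block by block once $\Theta$ is removed, and $K>0$. Finally $S=S_1+S_2$ and $\hat\Xi\omega=\hat\Xi_1\omega_1+\hat\Xi_2\omega_2$.
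\end{proof}

\section{Linearization of the transformation}

In this section functions of $\lambda$ live on $\I\R$, and we write
\[
\langle f\rangle=\frac1{2\pi\I}\int_{-\I\infty}^{\I\infty}f\,d\lambda,\qquad U=\diag(u_1,\dots,u_N),\qquad f_u=e^{\lambda U}fe^{-\lambda U}.
\]
Let $\cH_\pm$ be the Hardy subspaces of $L^2(\I\R)$ for the right and left half-planes, with orthogonal projections $\Pi_\pm$. Let $\cF$ be the space of continuous functions with $f(-\lambda)=\overline{f(\lambda)}$ for which all the norms
\[
\|f\|_m=\sup\,(1+|\lambda|)^m|f(\lambda)|
\]
are finite. Let $\cF_+$ consist of those that extend to bounded holomorphic functions in $\C_+$. Matrices belong to these spaces when their entries do.

By \emph{spectral data} we mean a strictly upper triangular matrix $F\in\cF$ together with a vector $h\in\cF^N$. We put $W=(1+F)(1+F)^*$.

\begin{lem}\label{factor}
Let $(F,h)$ be spectral data.
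\begin{enumerate}
\item For each $u$ there is a unique matrix $\mu(u,\cdot)$ with $\mu^{\pm1}\in1+\cH_+$ and $\mu W_u\mu^*=1$. There is a unique matrix $Z(u)$, independent of $\lambda$, with $\lambda(\mu-1)+Z\in L^2$.
\item The formulae
\[
\beta_{ij}=-Z_{ij}\quad(i\neq j),\qquad H=\langle\Psi h\rangle,\qquad \Psi=\mu e^{\lambda U}
\]
define a pair $\Phi(F,h)\in\cE$, and $\Psi$ solves \eqref{lax}.
\item Given $R$ and $n$, there is an $m$ such that $\Phi$, as a map into $C^n(Q_R)$, is Lipschitz with respect to $\|\cdot\|_m$ on every $\|\cdot\|_m$-bounded set.
\item Put $\cN=e^{-2R\lambda}\cF_+$. If $F\in\cN$, and either $h\in\cN$ or $\overline{W^{-1}h}\in\cN$, then $\Phi(F,h)$ vanishes on $Q_R$.
\end{enumerate}
\end{lem}

\begin{proof}
We first look for $\mu=1+y$ with $y\in\cH_+$ and $\nu:=\mu W_u\in1+\cH_-$. This is the linear equation
\begin{equation}\label{toeplitz}
\Pi_+(yW_u)=-\Pi_+(W_u-1).
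\end{equation}
The operator on the left is positive and bounded below by $\|(1+F)^{-1}\|_\infty^{-2}$, so the solution exists and is unique. The Hermitian function $\mu W_u\mu^*-1=\mu\nu^*-1$ is a sum of functions in the Hardy classes $H^1$ and $H^2$ of $\C_+$. Its Fourier transform is therefore supported on a half-line and also on the opposite one, so it is zero. Hence $\mu^{-1}=\nu^*\in1+\cH_+$. Conversely, any $\mu$ as in 1 has $\mu W_u=(\mu^*)^{-1}\in1+\cH_-$, so it solves \eqref{toeplitz}.

Put $j=\nu-\mu=\mu(W_u-1)$ and $Z=\langle j\rangle$. Then $y=-\Pi_+j$ and $\nu-1=\Pi_-j$. Cauchy's formula gives $\lambda\Pi_+j=\Pi_+(\lambda j)+Z$, and so
\begin{equation}\label{Z}
\lambda y+Z\in\cH_+,\qquad \lambda(\nu-1)+Z\in\cH_- .
\end{equation}
This proves 1.

The map $u\mapsto W_u-1$ is smooth for the norm $\|\cdot\|_2$, which dominates the norms of $L^1$, $L^2$ and $L^\infty$. Its derivatives of order $n$ are bounded in terms of $\|F\|_{n+2}$. Also $(1+F)^{-1}$ is a polynomial in $F$. Differentiating \eqref{toeplitz}, we find that $y$ is smooth in $u$ with values in $L^2$, and that it satisfies estimates of the form in 3. The integrals $Z$ and $H$ inherit these properties, which proves 3.

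For 2, uniqueness gives $\mu(u,\bar\lambda)=\overline{\mu(u,\lambda)}$, so $Z$ and $H$ are real. By \eqref{toeplitz}, $Z=\langle W_u-1\rangle-\langle yW_uy^*\rangle$, so $Z$ is symmetric. Now $q_i=[P_i,Z]$ and $\D_iW_u=\lambda[P_i,W_u]$. By \eqref{Z}, the function
\[
Y=\D_i\mu-\lambda[P_i,\mu]-q_i\mu
\]
lies in $\cH_+$, while $YW_u=\D_i\nu-\lambda[P_i,\nu]-q_i\nu$ lies in $\cH_-$. Thus $Y$ solves the homogeneous form of \eqref{toeplitz}, and $Y=0$. So $\Psi$ is an invertible solution of \eqref{lax}, and \eqref{egor} follows.

For 4, let $u\in Q_R$. Then $F_u\in\cF_+$, so $\mu=(1+F_u)^{-1}$. This tends rapidly to $1$ on $\I\R$, whence $Z=0$. If $h\in\cN$, then $\Psi h\in\cF_+$, and functions in $\cF_+$ have integral zero. In the other case the same holds for the complex conjugate of $\Psi h=(1+F_u)^*e^{\lambda U}W^{-1}h$.
\end{proof}

We next show that no solution is missed. Let $a=(N,N-1,\dots,1)$ and $A=\diag a$.

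\begin{lem}\label{cauchy}
\begin{enumerate}
\item Two pairs that agree at the points $ta$, $|t|\leq2R$, agree on $Q_R$.
\item Let $\gamma(t)$ be a smooth real symmetric matrix with zero diagonal, $\eta(t)$ a smooth real vector, and $I$ a compact interval. There are spectral data whose pair has $\beta(ta)=\gamma(t)$ and $H(ta)=\eta(t)$ for $t\in I$.
\end{enumerate}
In particular, on any cube $Q_R$ every pair coincides with some $\Phi(F,h)$.
\end{lem}

\begin{proof}
For 1, fix $u\in Q_R$ and restrict \eqref{egor} to the points $ta+\tau u$. The expressions
\[
\D_\tau\beta_{ij}-\frac{u_i-u_j}{a_i-a_j}\D_t\beta_{ij},\qquad \D_\tau H_i-\frac{u_i}{a_i}\D_tH_i
\]
are then quadratic polynomials in $(\beta,H)$. This is a diagonal semilinear hyperbolic system with speeds at most $2R$. Gronwall's inequality along the characteristics gives uniqueness in the triangle $|t|\leq2R(1-\tau)$, $0\leq\tau\leq1$. Its vertex $(0,1)$ corresponds to $u$.

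For 2, observe that replacing $(F,h)$ by $(F_u,e^{\lambda U}h)$ translates the pair by $u$. After a translation and a cut-off we may therefore assume that $I$ and the supports of $\gamma$ and $\eta$ lie in $(1,T)$. Put $q=[\gamma,A]$ and $c_{ij}=a_i-a_j$. Let $V(t,\lambda)$ solve
\[
\D_tV=(\lambda A+q)V,\qquad V(0,\lambda)=1 .
\]

\emph{Construction of $F$.} For $t\in\R$ and $s\geq0$ consider the equations
\begin{align*}
\Gamma_{ij}(t,s)&=\gamma_{ij}\Big(t+\frac s{c_{ij}}\Big)-\frac1{c_{ij}}\int_0^s(q\Gamma)_{ij}\Big(t+\frac{s-\sigma}{c_{ij}},\sigma\Big)d\sigma,\quad i\neq j,\\
\Gamma_{jj}(t,s)&=\int_{-\infty}^t(q\Gamma)_{jj}(t',s)\,dt' .
\end{align*}
Since $q$ has zero diagonal and compact support, the second line expresses the diagonal of $\Gamma$ boundedly through its off-diagonal part. The first line then becomes a linear Volterra equation in $s$. Its Picard iterates converge with all $t$-derivatives, uniformly for bounded $s$. The solution satisfies
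\[
\D_t\Gamma=[A,\D_s\Gamma]+q\Gamma,\qquad [A,\Gamma(t,0)]=-q,
\]
and it is therefore smooth in $s$ as well. The integral equations show that $\Gamma(0,s)$ is strictly upper triangular and vanishes for $s\leq1$.

Take a smooth compactly supported real $\chi$ equal to $1$ on $[0,NT]$, and put
\[
\mu_0(t,\lambda)=1+\int_0^\infty\chi(s)\Gamma(t,s)e^{-\lambda s}ds,\qquad 1+F=\mu_0(0,\cdot)^{-1}.
\]
Then $F$ is strictly upper triangular and lies in $\cF$. For $0\leq t\leq T$ and $\re\lambda\geq0$,
\[
r:=\D_t\mu_0-\lambda[A,\mu_0]-q\mu_0=-\int_0^\infty\chi'[A,\Gamma]e^{-\lambda s}ds=O\big(e^{-NT\re\lambda}(1+|\lambda|)^{-2}\big).
\]
The entire function $\mu_1=V\mu_0(0,\lambda)e^{-\lambda tA}$ satisfies
\[
\mu_1(t)-\mu_0(t)=-\int_0^tV(t)V(t')^{-1}r(t')e^{-\lambda(t-t')A}dt' .
\]
As $q$ is skew-symmetric, $\|V(t)V(t')^{-1}\|\leq e^{N(t-t')\re\lambda}$ for $t'\leq t$. Hence
\[
\mu_1=1+\Gamma(t,0)/\lambda+O(\lambda^{-2})
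\]
in the closed right half-plane. Also $\det\mu_1=1$, so $\mu_1^{\pm1}\in1+\cH_+$. Since $V$ is unitary on $\I\R$, we have $\mu_1W_{ta}\mu_1^*=1$. By Lemma \ref{factor}, $\mu_1=\mu(ta,\cdot)$ and $Z(ta)=-\Gamma(t,0)$. Thus $\beta(ta)=\gamma(t)$.

\emph{Construction of $h$.} Put $\tilde\eta=\int V^{-1}A\eta\,dt$ and
\[
y_\pm[\eta]=\int_t^{\pm\infty}V(t)V(t')^{-1}A\eta(t')\,dt' .
\]
For fixed $t$ the functions $y_\pm$ are entire in $\lambda$. They are bounded for $\pm\re\lambda\geq0$, because $A>0$. With $\eta_1=A^{-1}(\eta'-q\eta)$, integration by parts gives
\[
\lambda y_\pm[\eta]=\eta+y_\pm[\eta_1],\qquad \lambda\tilde\eta=\tilde\eta_1 .
\]
Iterating, we get $\tilde\eta\in\cF^N$, and $y_\pm[\eta]=\eta/\lambda+O(\lambda^{-2})$ in the respective half-planes. Deforming the path of integration to large semicircles gives $\langle V\tilde\eta\rangle=\langle y_+-y_-\rangle=\eta(t)$. As $\Psi(ta,\cdot)=V(1+F)^{-1}$ for $0\leq t\leq T$, we may take $h=(1+F)\tilde\eta$.
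\end{proof}

The argument for 1 is local. Hence every local solution of \eqref{egor} agrees, near any given point, with a pair defined on all of $\R^N$.

A \emph{real Blaschke product} will mean a finite product $\prod(\lambda-\ell)/(\lambda+\bar\ell)$ with zeros in $\C_+$, symmetric under conjugation.

\begin{lem}\label{diagonal}
Let $B_1,\dots,B_N$ be real Blaschke products and $D=\diag(B_1,\dots,B_N)$. Then $\Phi(DFD^{-1},Dh)$ is a transform of $\Phi(F,h)$ with admissible data such that $b_L=B_1\cdots B_N$.
\end{lem}

\begin{proof}
Let $L_i$ be a real companion matrix with $b_{L_i}=B_i$. Choose a real row $c_i$ that annihilates no eigenvector of $L_i$. The entries of $c_i(\lambda-L_i)^{-1}$ then span the strictly proper rational functions with denominator $\det(\lambda-L_i)$. With $L=\bigoplus L_i$ and $C=\bigoplus c_i$ we therefore have
\[
D^{-1}=1+C(\lambda-L)^{-1}C'
\]
for a constant matrix $C'$. Define
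\[
\Xi=\frac1{2\pi\I}\oint\Psi(u,\lambda)\,C(\lambda-L)^{-1}d\lambda,\qquad \omega=\big\langle(\lambda+L^\t)^{-1}\Xi^\t\Psi h\big\rangle,
\]
where the contour lies in $\C_+$ and surrounds the spectrum of $L$. Both are real. They satisfy \eqref{data}, the second because $\D_i(\Xi^\t\Psi)=(\lambda+L^\t)\Xi^\t P_i\Psi$. If $Ly=\ell y$ with $y\neq0$, then $\Xi y=\Psi(u,\ell)Cy\neq0$. So the data are admissible.

The functions $\Psi C(\lambda-L)^{-1}$ and $\Xi(\lambda-L)^{-1}$ have the same principal parts in $\C_+$. By point 2 of Lemma \ref{darboux}, $\hat\mu=g\mu D^{-1}$ is holomorphic in $\C_+$ and $\det\hat\mu=\det\mu$. So $\hat\mu^{-1}$ is holomorphic there too. The rational factors equal $1$ at infinity and are unitary on $\I\R$. Hence $\hat\mu^{\pm1}\in1+\cH_+$ and $\hat\mu\,(DWD^*)_u\,\hat\mu^*=1$.

Thus $\hat\mu$ is the factor belonging to $DFD^{-1}$. Since $\hat\Psi=g\Psi D^{-1}$ solves \eqref{lax} for $\hat\beta$, the rotation coefficients of these data are $\hat\beta$. Their Lam\'e coefficients are $\langle\hat\Psi Dh\rangle=\langle g\Psi h\rangle=H-\hat\Xi\omega$.
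\end{proof}

\section{Completeness of the transformation}

The series \eqref{szasz} enters through the identity
\begin{equation}\label{modulus}
\Big|\frac{\lambda-\ell}{\lambda+\bar\ell}\Big|^2=1-\frac{4\re\lambda\,\re\ell}{|\lambda+\bar\ell|^2}.
\end{equation}
If the series diverges, the partial Blaschke products of $\Lambda$ tend to zero at every point of $\C_+$. If it converges, their moduli have a positive limit at every point of $\C_+\setminus\Lambda$.

\begin{lem}\label{muntz}
Assume \eqref{szasz}. Fix $R$, $m$, $\varepsilon>0$, finitely many functions $f\in\cF$, and a finite part of $\Lambda$. There is a real Blaschke product $B$, with zeros taken from the rest of $\Lambda$, such that each $Bf$ is within $\varepsilon$ of $\cN=e^{-2R\lambda}\cF_+$ in the norm $\|\cdot\|_m$.
\end{lem}

\begin{proof}
Replacing $f$ by $e^{2R\lambda}f$, we may take $R=0$. Let $B^{(n)}$ be real partial products of the rest of $\Lambda$ that tend to zero in $\C_+$. We show that the distance from $B^{(n)}f$ to $\cF_+$ tends to zero. Multiplication by $B^{(n)}$ is an isometry, so it suffices to treat a dense set of $f$.

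The function $\rho=e^{-\sqrt\lambda}$ lies in $\cF_+$ and has no zeros. Compactly supported functions are dense in $\cF$. For such a function $f$, the quotient $f/\rho$ is a uniform limit on $\I\R$ of finite sums $\sum c_p/(\lambda-p)$ with $p\notin\I\R$, which we may take symmetric under conjugation. So we may assume $f=\rho\sum c_p/(\lambda-p)$. Then
\[
B^{(n)}f-\rho\sum_{p\in\C_+}\frac{c_pB^{(n)}(p)}{\lambda-p}\in\cF_+,
\]
and the subtracted term tends to zero in every norm.
\end{proof}

We can now state the main result.

\begin{CT}
Let $N\geq2$ and let $(\beta,H)$ be any pair.
\begin{enumerate}
\item If $\sum_k\re\ell_k/(1+|\ell_k|^2)=\infty$, then $\cR_\Lambda(\beta,H)$ is dense in $\cE$.
\item If the series converges, then $\cR_\Lambda(\beta,H)$ is nowhere dense in $\cE$.
\end{enumerate}
\end{CT}

\begin{proof}
For 1, fix a target pair, a cube $Q_R$, an order $n$ and a tolerance. We pass through the zero pair. Below, $\approx$ means equality up to an error that can be made arbitrarily small in the norm $\|\cdot\|_m$ of point 3 of Lemma \ref{factor}. The Blaschke products are always chosen with zeros among the terms of $\Lambda$ not yet used.

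\emph{From zero to the target.} By Lemma \ref{cauchy}, the target equals some $\Phi(F,h)$ on $Q_R$. Put $p=W^{-1}h$. Use Lemma \ref{muntz} to choose $B_1,B_2,\dots,B_N$, in this order, together with elements $F'_{ij}$ and $\overline{p'_j}$ of $\cN$, so that
\[
F'_{ij}\approx B_j\,(F_{ij}/B_i)\quad(i<j),\qquad \overline{p'_j}\approx B_j\,\overline{p_j}.
\]
This is possible because, when $B_j$ is chosen, the functions it multiplies are already fixed. Put $W'=(1+F')(1+F')^*$ and $h'=W'p'$. By point 4 of Lemma \ref{factor}, $\Phi(F',h')$ vanishes on $Q_R$. Since $|B_i|=1$ on $\I\R$,
\[
DF'D^{-1}\approx F,\qquad Dh'=(DW'D^{-1})Dp'\approx Wp=h .
\]
By Lemmas \ref{factor} and \ref{diagonal}, a transform of $\Phi(F',h')$ is within the tolerance of the target in $C^n(Q_R)$.

Keep $L$, $\Xi(0)$ and $\omega(0)$ of this transformation fixed. They define admissible data over any pair. Integrating \eqref{data} along rays shows that the transform on $Q_R$ depends only on the restriction of the pair to $Q_R$, and that it does so continuously in $C^n(Q_R)$. So every pair that is small enough in $C^n(Q_R)$ is also carried within the tolerance of the target.

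\emph{From the background to zero.} On $Q_R$ write $(\beta,H)=\Phi(F,h)$, with new data $(F,h)$. Choose new products $B_N,B_{N-1},\dots,B_1$, now in this order, so that $B_i(F_{ij}/B_j)$ for $j>i$, and $B_ih_i$, are close to $\cN$. The data $(DFD^{-1},Dh)$ have the same norms as $(F,h)$, and they are arbitrarily close to data whose pair vanishes on $Q_R$. By point 3 of Lemma \ref{factor}, $\Phi(DFD^{-1},Dh)$ is arbitrarily small in $C^n(Q_R)$. By Lemma \ref{diagonal} and the locality just noted, it agrees on $Q_R$ with a transform of $(\beta,H)$.

The two transformations use disjoint parts of $\Lambda$. By the Proposition, their composition gives an element of $\cR_\Lambda(\beta,H)$. This proves 1.

For 2, take a real $\lambda_0>0$ outside $\Lambda$. By \eqref{modulus} there is a $\delta>0$ with $|b_L(\lambda_0)|\geq\delta$ for all the operators $L$ allowed. The bound \eqref{distortion} passes to limits. So any two pairs in the closure of $\cR_\Lambda(\beta,H)$ satisfy
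\begin{equation}\label{ratio}
\|E^{(1)}(u,\lambda_0)\|\leq\delta^{-2}\|E^{(2)}(u,\lambda_0)\|,\qquad u\in\R^N .
\end{equation}

Take any pair and any $R$. Continue its rotation coefficients from the segment $ta$, $|t|\leq2R$, to smooth data $\gamma^{(1)}(t)$ and $\gamma^{(2)}(t)$ as follows. For $t\geq2R+1$ let $\gamma^{(1)}=0$, and let the only nonzero entries of $\gamma^{(2)}$ be $\gamma_{12}=\gamma_{21}=\lambda_0$. For such $t$, the matrix $\lambda_0A+[\gamma^{(2)},A]$ has the simple eigenvalues
\[
\lambda_0\Big(N-\frac12\pm\I\frac{\sqrt3}2\Big),\qquad \lambda_0a_3,\dots,\lambda_0a_N .
\]
The two fundamental matrices at $\lambda_0$ therefore grow like $e^{\lambda_0Nt}$ and $e^{\lambda_0(N-1/2)t}$. At some time $t_1>2R$ the ratio of their norms exceeds $\delta^{-2}$.

By Lemma \ref{cauchy} there are two pairs with these data on $[-t_1,t_1]$, both equal to the given pair on $Q_R$. They violate \eqref{ratio}, so one of them lies outside the closure. As $R$ is arbitrary, the closure has no interior point.
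\end{proof}

\subsection{Completeness on a fixed cube}

The obstruction \eqref{ratio} uses large cubes. When the eigenvalues lie in a sector, and in particular when they are real, there is also a local obstruction.

\begin{LCT}
Suppose $|\arg\ell_k|\leq\theta<\pi/2$ for all $k$. Let $(\beta,H)$ be any pair and let $R>0$. If \eqref{szasz} holds, every pair is a limit in $C^\infty(Q_R)$ of elements of $\cR_\Lambda(\beta,H)$. If it fails, there is a pair whose rotation coefficients cannot be approximated in this way, even uniformly on $Q_R$.
\end{LCT}

\begin{proof}
Only the second statement remains to be proved. Let $T=R/N$, so that $ta\in Q_R$ for $|t|\leq T$. Take $\beta^{(1)}=0$. By Lemma \ref{cauchy}, take a solution $\beta^{(2)}$ such that $\beta^{(2)}(ta)$ vanishes for $|t|\leq\varepsilon$, with $0<\varepsilon<T$, but not for all $|t|\leq T$. Suppose that both are uniform limits on $Q_R$ of transforms, with Darboux matrices $g^{(1)}_n$ and $g^{(2)}_n$.

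Let $G_n(t,\lambda)$ be the value of $g_n^{(2)}(g_n^{(1)})^{-1}$ at $u=ta$. Then
\[
E_n^{(2)}(ta,\lambda)=G_n(t,\lambda)E_n^{(1)}(ta,\lambda)G_n(0,\lambda)^{-1}.
\]
Let $B$ be the convergent Blaschke product of $\Lambda$. Put $\varrho(\pm\lambda)=1/|B(\lambda)|$ for $\re\lambda\geq0$. By Lemma \ref{darboux} and the symmetry $G_n(t,-\lambda)^\t G_n(t,\lambda)=1$, we have $\|G_n^{\pm1}\|\leq\varrho$.

The $\ell_k$ can accumulate only at $0$ and $\infty$, and $\varrho$ is locally bounded on the connected open set $\C\setminus(\{0\}\cup\Lambda\cup-\Lambda)$. Fix $\theta'\in(\theta,\pi/2)$. In the double sector $\Sigma=\{\theta'\leq|\arg\lambda|\leq\pi-\theta'\}$, formula \eqref{modulus} and dominated convergence give
\begin{equation}\label{small}
\log\varrho(\lambda)\leq\text{const}\cdot|\lambda|\sum_k\frac{\re\ell_k}{|\lambda|^2+|\ell_k|^2}=o(|\lambda|),\qquad\lambda\to\infty .
\end{equation}
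By Montel's theorem, a subsequence of $G_n(0,\cdot)$ converges. So $G_n(t,\cdot)$ converges for every $|t|\leq T$, and the limit satisfies
\[
G(t,\lambda)=E^{(2)}(ta,\lambda)\,G(0,\lambda)\,e^{-\lambda tA},\qquad \|G^{\pm1}\|\leq\varrho .
\]

Let $f$ be an off-diagonal entry of $G(0,\cdot)$. Taking $t=\pm\varepsilon$, where $E^{(2)}=e^{\lambda tA}$, gives $|f|\leq\varrho\,e^{-\varepsilon|\re\lambda|}$. Fix $0<c<\varepsilon\cos\theta'$. By \eqref{small}, $e^{-\I c\lambda}f$ is bounded on the boundary of the upper half of $\Sigma\cap\{|\lambda|\geq1\}$, and it grows at most exponentially inside. The opening is less than $\pi$, so by Phragm\'en-Lindel\"of it is bounded inside. Hence $f$ decays exponentially along the positive imaginary axis. Now $Bf$ extends to a bounded holomorphic function in $\C_+$, and its logarithmic integral on the boundary diverges. Therefore $f=0$.

So $G(0,\cdot)$ is diagonal, and
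\[
\Delta:=E^{(2)}(ta,\lambda)e^{-\lambda tA}=G(t,\lambda)G(0,\lambda)^{-1}.
\]
This is an entire function of $\lambda$ of exponential type. By \eqref{small} it is bounded by $e^{o(|\lambda|)}$ on the four rays that bound $\Sigma$. These rays cut the plane into sectors of opening less than $\pi$, so $\Delta$ has type zero. It is unitary on $\I\R$, hence independent of $\lambda$.

But $\D_t\Delta=\lambda[A,\Delta]+q\Delta$, where $q=[\beta^{(2)}(ta),A]$. So $\Delta$ is diagonal, and then so is $q$. This forces $\beta^{(2)}(ta)=0$ for all $|t|\leq T$, a contradiction.
\end{proof}

We leave open the criterion for a fixed cube when the eigenvalues lie in no such sector.

\subsection{Dressing the Cartesian background}

Take $\beta=0$, $H_i=1$ and $x=u$, and let the $\ell_k$ be distinct positive numbers. The change of data $(L,\Xi,\omega)\mapsto(C^{-1}LC,\Xi C,C^\t\omega)$, with $C$ constant and invertible, does not alter \eqref{rib}. So we may take $L$ diagonal, with entries $\ell_k$ for $k$ in a finite set. Then
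\[
\Xi_{ik}=c_{ik}e^{\ell_ku_i},\qquad
K_{kl}=\sum_{i=1}^N\frac{c_{ik}c_{il}\,e^{(\ell_k+\ell_l)u_i}}{\ell_k+\ell_l},\qquad
\omega_k=d_k+\frac1{\ell_k}\sum_{i=1}^Nc_{ik}e^{\ell_ku_i}.
\]
Here $c_{ik}$ and $d_k$ are real constants, and no column of $(c_{ik})$ is zero. The transformed data are
\[
\hat\beta_{ij}=-\xi_i^\t K^{-1}\xi_j,\qquad \hat H_i=1-\xi_i^\t K^{-1}\omega,\qquad \hat x_i=u_i-\xi_i^\t L^{-1}K^{-1}\omega .
\]
These are the multi-soliton nets of \cite{LM}.

If $\sum\ell_k/(1+\ell_k^2)=\infty$, every smooth Egoroff net on $\R^N$ is a $C^\infty$ limit on compact sets of these nets composed with Euclidean motions. The same holds for every local Egoroff net near a given point. On a compact set where the given net is regular, the approximating nets are eventually regular as well. This covers $\ell_k=k$ and $\ell_k=1/k$. If the series converges, as for $\ell_k=k^2$ or $\ell_k=k^{-2}$, approximation fails on every cube $Q_R$, however small.

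For general $L$, the Completeness Theorem shows that one real eigenvalue, repeated without bound, already gives a dense set of nets. The eigenvalues $1+\I k$, $k\in\mathbb Z$, give a nowhere dense set.

\end{document}
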